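\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Wb}{\overline{W}}

\begin{document}

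\title{Minimal brick-infinite algebras can be strictly wild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every algebraically closed field, we construct strictly wild algebras all of whose proper quotients have only finitely many bricks. The smallest of them has two simple modules and dimension $27$, and its quotient by a one-dimensional ideal has at most twelve bricks. Each of these minimal brick-infinite algebras admits infinitely many generic bricks of the same endolength, which answers a question of Mousavand and Paquette in the negative. In fact, every finitely generated division algebra other than the ground field is the endomorphism algebra of one of its generic bricks. The algebras are neither $g$-tame nor $E$-tame. Moreover, their isomorphism problem contains the projective classification of all finite configurations of points. Hence minimal brick-infinite algebras occur in families with arbitrarily many moduli, whereas by a theorem of Bongartz there are only finitely many minimal representation-infinite algebras in each dimension.
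\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic. Unless we say otherwise, an algebra is a basic finite dimensional $k$-algebra. Modules are left modules, and $\Mod A$ is the category of all $A$-modules, of finite or infinite dimension. Bricks and algebras are counted up to isomorphism.

\subsection{Motivations and background}
A module is a \emph{brick} if its endomorphism ring is a division algebra. An infinite dimensional brick which is finite dimensional over its endomorphism ring is a \emph{generic brick}, and this dimension is its \emph{endolength}. An algebra is \emph{brick-finite} if it has only finitely many finite dimensional bricks. By \cite{DIJ}, this is the same as being $\tau$-tilting finite. The second brick-Brauer--Thrall conjecture \cite{Mo} predicts that a brick-infinite algebra has infinitely many bricks of some fixed dimension, and Mousavand and Paquette \cite{MP2} further expect it to have a generic brick. For recent progress, see \cite{BPS,MP3,MP4,Sc}.

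Both predictions reduce to the \emph{minimal brick-infinite} algebras, that is, to the brick-infinite algebras whose proper quotients are all brick-finite. Their systematic study began in \cite{MP1}, on the model of the minimal representation-infinite algebras that underlie the classical second Brauer--Thrall conjecture. The classical family is very constrained. Bongartz \cite{Bo} proved that it has only finitely many members in each dimension, and that all of them are defined over $\ZZ$.

The known evidence suggested a similar picture for bricks. The main result of \cite{MP2} says that a minimal brick-infinite biserial algebra is a path algebra of type $\widetilde{A}_n$ or a generalized barbell algebra. It has exactly one generic brick, just as a tame hereditary algebra does. This is so although barbell algebras have infinitely many generic modules. Thus, in these cases, passing to a minimal brick-infinite quotient leaves the simplest possible infinite collection of bricks.

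\subsection{Problem and results}
We ask how much of this survives for arbitrary algebras. The following question is raised at the end of \cite{MP2}.

\begin{question}[{\cite[Subsection 4.3]{MP2}}]\label{Q}
Is the number of generic bricks of a minimal brick-infinite algebra always finite?
\end{question}

We show that minimality puts no bound at all on the complexity of bricks. Recall that the module category of a \emph{strictly wild} algebra contains that of every finitely generated algebra as a full exact subcategory. An algebra is \emph{$g$-tame} if its $g$-vector fan is dense. Precise definitions, including that of $E$-tameness, are in Section \ref{S:prelim}.

Let $p\geq 3$ be an integer, not necessarily prime. In Construction \ref{C:main} we attach an algebra $A_F$ with two simple modules to every \emph{admissible} space $F$ of functions on $\ZZ/p\ZZ$. For $p=3$ there is exactly one such space, and then $\dim A_F=27$.

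\begin{theorem}\label{T:main}
Let $F$ be admissible and $A=A_F$.
\begin{enumerate}
\item $A$ has a one-dimensional ideal $J$ which is contained in every non-zero ideal, and $A/J$ has at most $2p+6$ finite dimensional bricks.
\item $A$ is strictly wild.
\item $A$ is neither $g$-tame nor $E$-tame.
\end{enumerate}
In particular, $A$ is a strictly wild minimal brick-infinite algebra.
\end{theorem}

So the passage from brick-finite to strictly wild can take place in a single step, with no intermediate quotient. To our knowledge, no strictly wild minimal brick-infinite algebra was known before. Two is the least possible number of simple modules, since a local algebra has only one brick. As a consequence we answer Question \ref{Q}.

\begin{corollary}\label{C:generic}
Let $F$ be admissible.
\begin{enumerate}
\item $A_F$ has a family $\{G_c\}_{c\in k}$ of pairwise Hom-orthogonal generic bricks of endolength $5(p+2)$.
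\item Let $D\neq k$ be a division algebra which is finitely generated as a division algebra over $k$. Then $D$ is the endomorphism algebra of a generic brick of $A_F$.
\end{enumerate}
\end{corollary}

Our next theorem shows that the brick analogue of the finiteness theorem of Bongartz fails too.

\begin{theorem}\label{T:moduli}
Let $r\geq1$. To each sequence $\mathbf{x}=(x_1,\dots,x_m)$ of distinct points spanning $\mathbb{P}^r$ one can attach a strictly wild minimal brick-infinite algebra $A(\mathbf{x})$ with two simple modules, whose dimension depends only on $m$ and $r$. Moreover, $A(\mathbf{x})\simeq A(\mathbf{y})$ if and only if the sequences $\mathbf{x}$ and $\mathbf{y}$ are projectively equivalent. In particular, there are infinitely many minimal brick-infinite algebras of dimension $56$.
\end{theorem}

We stress that we do not settle the second brick-Brauer--Thrall conjecture, which our algebras satisfy. What our results exclude is a proof of it along the classical lines: the minimal algebras do not form a discrete list, and they need not be tame in any of the senses above.

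Let us describe the idea and its sources. We use the classical description of one-point extensions by subspace problems \cite{Ri}. The starting point is the extension of $k[t]/(t^4)$ by its regular module. This algebra is an affine member of the class introduced in \cite{GLS}, and such algebras are studied in \cite{Pf}. It has a one-parameter family of bricks. We replace $k[t]/(t^4)$ by a large algebra of periodic triangular matrices, which retains such a family. We then identify two more matrix entries. Periodicity transports this identification to a place where it produces extensions between one fixed brick and \emph{every} member of the family, and this causes wildness. Modulo $J$ the family disappears and the identifications no longer interact, so we can compute the whole $g$-vector fan. It is obtained by subdividing cones, in the spirit of the rank two fans of \cite{AHIKM}.

\section{Preliminaries}\label{S:prelim}

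\subsection{One-point extensions}\label{SS:ope}
Let $R$ be a local algebra and $W$ a finite dimensional $R$-module. Put
\[
R[W]=\begin{pmatrix}R&W\\0&k\end{pmatrix}.
\]
An $R[W]$-module is a triple $(Y,V,\gamma)$, where $Y$ is an $R$-module, $V$ is a vector space and $\gamma\colon W\otimes V\to Y$ is $R$-linear. The indecomposable projective modules are $P_0=(R,0,0)$ and $P_\omega=(W,k,\mathrm{id})$. We have
\[
\Hom(P_0,P_\omega)=W,\qquad \Hom(P_\omega,P_0)=0,\qquad \End(P_\omega)=k .
\]
Each $R$-submodule $K$ of $W\otimes V$ gives a module $M(V,K)=((W\otimes V)/K,V,\mathrm{can})$. Since $V$ generates this module,
\begin{equation}\label{E:hom}
\Hom\big(M(V,K),M(V',K')\big)=\{f\in\Hom_k(V,V')\mid (1\otimes f)(K)\subseteq K'\}.
\end{equation}

A morphism $d\colon P_0^a\to P_\omega^v$ is a $v\times a$ matrix with entries in $W$. We view it as a list of $v$ elements of $W^a=W\otimes k^a$. An automorphism of $P_0^a$ acts on these elements through an invertible $a\times a$ matrix with entries in $R$. An automorphism of $P_\omega^v$ replaces them by linear combinations.

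\subsection{$\tau$-tilting (in)finiteness}
A \emph{two-term complex} $X=(P^{-1}\xrightarrow{d}P^0)$ of finitely generated projective $A$-modules is viewed in the homotopy category. Its \emph{$g$-vector} is $g(X)=[P^0]-[P^{-1}]\in K_0(\proj A)$. For a second such complex $Y=(Q^{-1}\xrightarrow{d'}Q^0)$, put
\begin{equation}\label{E:E}
E(X,Y):=\Hom(X,Y[1])=\frac{\Hom(P^{-1},Q^0)}{d'\circ\Hom(P^{-1},Q^{-1})+\Hom(P^0,Q^0)\circ d}.
\end{equation}
We say that $X$ is \emph{presilting} if $E(X,X)=0$. We use the following results.

\begin{theorem}[\cite{AIR,DIJ}]\label{T:AIR}
Let $A$ be an algebra.
\begin{enumerate}
\item Two-term presilting complexes with the same $g$-vector are isomorphic.
\item Taking $H^0$ gives a bijection between the indecomposable two-term presilting complexes not of the form $P[1]$ and the indecomposable $\tau$-rigid modules.
\item If $A$ has only finitely many indecomposable $\tau$-rigid modules, then they are in bijection with the finite dimensional bricks.
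\end{enumerate}
\end{theorem}

The next lemma is a standard observation.

\begin{lemma}\label{L:mediant}
Let $X$ and $X'$ be two-term presilting complexes with $E(X',X)=0$ and $\dim E(X,X')=1$. Then there is a two-term complex $Y$ such that $g(Y)=g(X)+g(X')$ and both $X\oplus Y$ and $X'\oplus Y$ are presilting.
\end{lemma}

\begin{proof}
Complete a non-zero $\xi\in E(X,X')$ to a triangle $X'\to Y\to X\xrightarrow{\xi}X'[1]$. Then $Y$ is a two-term complex with the required $g$-vector. In the exact sequences
\begin{gather*}
\Hom(X,X)\to E(X,X')\to E(X,Y)\to E(X,X)=0,\\
\Hom(X',X')\to E(X,X')\to E(Y,X')\to E(X',X')=0,
\end{gather*}
the first maps are onto, because their images contain $\xi$. Thus $E(X,Y)=0=E(Y,X')$. The exact sequences
\[
E(X',X')\to E(X',Y)\to E(X',X),\qquad E(X,X)\to E(Y,X)\to E(X',X)
\]
give $E(X',Y)=0=E(Y,X)$. Finally, $E(X,Y)\to E(Y,Y)\to E(X',Y)$ is exact, so $E(Y,Y)=0$.
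\end{proof}

\subsection{Varieties of presentations}\label{SS:var}
The connected group $\Aut(P^{-1})\times\Aut(P^0)$ acts on $\Hom(P^{-1},P^0)$. By \eqref{E:E}, the space $E(X,X)$ is the cokernel of the differential of the orbit map at $d$. Hence the orbit $\mathcal{O}_d$ satisfies
\begin{equation}\label{E:codim}
\dim E(X,X)\geq\codim\mathcal{O}_d .
\end{equation}
Write $\theta\in K_0(\proj A)$ as $[P^0]-[P^{-1}]$ with $P^0$ and $P^{-1}$ having no common summand, and put $\Hom(\theta)=\Hom(P^{-1},P^0)$. We identify elements of $\Hom(\theta)$ with two-term complexes. A presilting complex with $g$-vector $\theta$ is isomorphic to an element of $\Hom(\theta)$. Indeed, its differential has a dense orbit by \eqref{E:codim}, so any common summand of its two terms splits off as a contractible complex.

The \emph{$g$-vector fan} of $A$ consists of the cones in $K_0(\proj A)\otimes\mathbb{R}$ spanned by the $g$-vectors of the indecomposable summands of a two-term presilting complex. The algebra is \emph{$g$-tame} if the union of these cones is dense. It is \emph{$E$-tame} if for every $\theta$ there are $X,Y\in\Hom(\theta)$ with $E(X,Y)=0$. Tame algebras have both properties; see \cite{AI,DF,PY} for these notions.

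Finally, $A$ is \emph{strictly wild} if for every $m$ there is a bimodule over $A$ and the free algebra $k\langle t_1,\dots,t_m\rangle$, free of finite rank over the latter, for which the tensor functor $\Mod k\langle t_1,\dots,t_m\rangle\to\Mod A$ is fully faithful.

\section{Strictly wild minimal brick-infinite algebras}

\subsection{The algebras}
Fix an integer $p\geq3$. We identify functions on $\ZZ/p\ZZ$ with $p$-periodic functions on $\ZZ$.

\begin{definition}
A vector space $F$ of functions $\ZZ/p\ZZ\to k$ is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(F1)] $F$ contains the constant function $1$.
\item[(F2)] $f(0)=f(1)$ for all $f\in F$.
\item[(F3)] For every $c\not\equiv0\pmod p$ there is $f\in F$ with $f(c)\neq f(c+1)$.
\end{enumerate}
\end{definition}

For example, the space of all functions with $f(0)=f(1)$ is admissible.

\begin{construction}\label{C:main}
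Let $W$ be a vector space with basis $w_0,\dots,w_{2p+1}$, and set $w_c=0$ for $c>2p+1$. Let $W_j$ be the span of the $w_c$ with $c\geq j$, and $W^{<j}$ the span of those with $c<j$. For $f\colon\ZZ/p\ZZ\to k$ and $\ell\geq0$, define $f^{[\ell]}\in\End_k(W)$ by
\[
f^{[\ell]}(w_c)=f(c)\,w_{c+\ell}.
\]
Let $F$ be admissible. Let $F_0$ be the space of constant functions, let $F_1=F$, and for $\ell\geq2$ let $F_\ell$ be the space of all functions on $\ZZ/p\ZZ$. Put
\[
R=\bigoplus_{\ell=0}^{2p+1}\{f^{[\ell]}\mid f\in F_\ell\}\subseteq\End_k(W).
\]
We have $g^{[m]}f^{[\ell]}=h^{[\ell+m]}$, where $h(c)=g(c+\ell)f(c)$. Hence $R$ is a local subalgebra of $\End_k(W)$, whose radical is the sum of the terms with $\ell\geq1$. We define
\[
A_F=R[W].
\]
\end{construction}

The term of degree $\ell\geq2$ in $R$ has dimension $\min\{p,2p+2-\ell\}$. Adding up gives
\begin{equation}\label{E:dim}
\dim A_F=\tfrac12(3p^2+5p)+\dim F+4 .
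\end{equation}

\begin{example}
For $p=3$, the algebra $R$ consists of the matrices
\[
\begin{pmatrix}
a\\
b&a\\
c_0&b&a\\
d_0&c_1&b'&a\\
e_0&d_1&c_2&b&a\\
f_0&e_1&d_2&c_0&b&a\\
g_0&f_1&e_2&d_0&c_1&b'&a\\
h&g_1&f_2&e_0&d_1&c_2&b&a
\end{pmatrix}
\]
acting on $W=k^8$. Thus $\dim R=18$ and $\dim A_F=27$.
\end{example}

For the rest of the paper, $F$ is admissible and $A=A_F$. Since $R$ contains the shift $1^{[1]}$, the $R$-submodules of $W$ are exactly the $W_j$. Let $J=W_{2p+1}$, viewed inside the upper right corner of $A$.

\begin{lemma}\label{L:socle}
$J$ is an ideal of $A$, and every non-zero ideal contains it.
\end{lemma}

\begin{proof}
Every $R$-submodule of $W$ is an ideal of $A$. A non-zero ideal $I$ is the sum of its intersections with the three corners $R$, $W$ and $k$. If $I$ meets $k$, then $W\subseteq I$. If $I$ contains $0\neq r\in R$, then $0\neq rW\subseteq I$, since $R$ acts faithfully on $W$. So in all cases $I\cap W$ is a non-zero submodule of $W$, and it contains $W_{2p+1}$.
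\end{proof}

We will need three homomorphisms. Put
\[
T=1^{[p]},\qquad Z=1^{[2p+1]},\qquad S=1^{[p-1]}\big|_{W_{p+1}} .
\]
Thus $Z$ sends $w_0$ to $w_{2p+1}$, while $S$ sends $w_{p+1}$ to $w_{2p}$ and $w_{p+2}$ to $w_{2p+1}$. Both vanish on the other basis vectors of their domains.

\begin{lemma}\label{L:TZS}
The maps $T,Z\colon W\to W$ and $S\colon W_{p+1}\to W_{p+1}$ are $R$-linear.
\end{lemma}

\begin{proof}
For $T$ this is the periodicity of the functions in $F_\ell$. The product of $Z$ with an element of $\rad R$ is zero in either order. For $\ell\geq 1$, the maps $Sf^{[\ell]}$ and $f^{[\ell]}S$ raise indices by $\ell+p-1$. So both vanish on $w_c$ for $c\geq p+1$, unless $\ell=1$ and $c=p+1$. In that case their values are $f(p+1)w_{2p+1}$ and $f(2p)w_{2p+1}$, which agree by (F2).
\end{proof}

\subsection{The proper quotients}
We have $A/J=R[\Wb]$, where $\Wb=W/W_{2p+1}$ has basis $w_0,\dots,w_{2p}$. In this subsection all modules and complexes are over $A/J$. For $0\leq j\leq 2p+1$, consider the complex
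\[
X_j=\big(P_0\xrightarrow{\,(w_0,\dots,w_{j-1})\,}P_\omega^{\,j}\big).
\]
In particular, $X_0=P_0[1]$.

\begin{lemma}\label{L:rect}
If $j\leq i$, then $E(X_i,X_j)=0$. For $0\leq i\leq 2p$ we have
\[
\dim E(X_i,X_{i+1})=\begin{cases}1&\text{if } i\in\{1,p,p+1\},\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Identify $\Hom(P_0,P_\omega^{\,j})=\Wb^j$ with $\Hom_k(\Wb^{<j},\Wb)$. In the denominator of \eqref{E:E}, the first summand consists of the restrictions of elements of $R$. The second consists of the maps with image in $\Wb^{<i}$. Therefore
\[
E(X_i,X_j)=\coker\big(R\longrightarrow\Hom_k(\Wb^{<j},\Wb/\Wb^{<i})\big).
\]
This map respects the grading in which $w_c\mapsto w_{c+\ell}$ has degree $\ell$. In degree $\ell$, the target is the space of functions on the interval
\[
I_\ell=\{c\in\ZZ\mid 0\leq c\leq j-1,\ \ i\leq c+\ell\leq 2p\},
\]
and the image consists of the restrictions of the functions in $F_\ell$. Assume $j\leq i+1$. Then $I_\ell$ is empty for $\ell<0$, and we treat the other degrees in turn.

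\emph{Degree $\ell=0$.} Here $I_0\subseteq\{i\}$, so the cokernel is zero.

\emph{Degree $\ell=1$.} Here $I_1\subseteq\{i-1,i\}$, with equality exactly when $j=i+1$ and $1\leq i\leq 2p-1$. If $I_1$ has at most one element, the cokernel is zero by (F1). If it has two elements, then (F1)--(F3) show that the cokernel is one-dimensional when $i-1\equiv0\pmod p$, and zero otherwise. The first case occurs for $i=1$ and $i=p+1$.

\emph{Degree $\ell\geq2$.} The cokernel is zero unless $I_\ell$ contains both $c$ and $c+p$ for some $c$. In that case
\[
c+p\leq j-1\leq i\leq c+\ell\qquad\text{and}\qquad c+p+\ell\leq2p .
\]
The first chain gives $\ell\geq p$, and the second inequality gives $\ell\leq p-c$. Hence $\ell=p$, $c=0$ and $j-1=i=p$. Conversely, for these values $I_p=\{0,\dots,p\}$, and the cokernel is one-dimensional.

Since $1$, $p$ and $p+1$ are distinct, the lemma follows.
\end{proof}

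\begin{proposition}\label{P:finite}
The algebra $A/J$ has at most $2p+6$ finite dimensional bricks.
\end{proposition}

\begin{proof}
For $i\in\{1,p,p+1\}$, Lemmas \ref{L:mediant} and \ref{L:rect} give a complex $Y_i$ with $g(Y_i)=g(X_i)+g(X_{i+1})$ such that $X_i\oplus Y_i$ and $Y_i\oplus X_{i+1}$ are presilting. Consider the cyclic sequence
\[
P_0,\quad P_\omega[1],\quad X_0,\quad X_1,\quad\dots,\quad X_{2p+1},\quad P_\omega ,
\]
and insert each $Y_i$ between $X_i$ and $X_{i+1}$. The resulting cyclic sequence has $2p+8$ terms.

The sum of any two consecutive terms is presilting. For pairs among the $X_i$ and $Y_i$, this follows from Lemma \ref{L:rect} and the choice of the $Y_i$. It is clear for $P_\omega\oplus P_0$ and for $P_\omega[1]\oplus X_0$. For $P_0\oplus P_\omega[1]$ it holds because $\Hom(P_\omega,P_0)=0$. Finally, $E(P_\omega,X_{2p+1})=0$ trivially, and $E(X_{2p+1},P_\omega)=\Wb/\Wb^{<2p+1}=0$ by \eqref{E:E}.

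In the basis $[P_\omega],[P_0]$, the $g$-vectors of the terms are
\begin{gather*}
g(P_0)=(0,1),\qquad g(P_\omega[1])=(-1,0),\qquad g(P_\omega)=(1,0),\\
g(X_j)=(j,-1),\qquad g(Y_i)=(2i+1,-2).
\end{gather*}
They go once around the origin, and consecutive ones form a basis of $\ZZ^2$. So every lattice point is a non-negative integer combination of two consecutive $g$-vectors. By Theorem \ref{T:AIR}(1), every two-term presilting complex is a direct sum of copies of two consecutive terms. Hence every indecomposable one occurs in the sequence. Two of the terms are shifted projective modules, so parts (2) and (3) of Theorem \ref{T:AIR} finish the proof.
\end{proof}

Lemma \ref{L:socle} and Proposition \ref{P:finite} prove Theorem \ref{T:main}(1). Every proper quotient of $A$ is a quotient of $A/J$, and is therefore brick-finite.

\subsection{Strict wildness}
Let $\mathcal{R}$ be the category of quadruples $\rho=(H,U,\lambda,\mu)$, where $H$ and $U$ are vector spaces of any dimension and $\lambda\colon H\to H$ and $\mu\colon U\to H$ are linear maps. A morphism $\rho\to\rho'$ is a pair of linear maps $\alpha\colon H\to H'$ and $\beta\colon U\to U'$ with $\alpha\lambda=\lambda'\alpha$ and $\alpha\mu=\mu'\beta$.

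Given $\rho$, put $V=H\oplus H\oplus U$, and write $y^{(i)}$ for an element $y$ placed in the $i$-th summand. Let $K\subseteq W\otimes V$ be spanned by the elements
\begin{align}
&w\otimes h^{(2)}-Tw\otimes h^{(1)}-Zw\otimes(\lambda h)^{(1)}&&(w\in W,\ h\in H),\label{E:rel1}\\
&w\otimes u^{(3)}-Sw\otimes(\mu u)^{(1)}&&(w\in W_{p+1},\ u\in U).\label{E:rel2}
\end{align}
By Lemma \ref{L:TZS}, $K$ is an $R$-submodule. We set $\Psi(\rho)=M(V,K)$. For a morphism $(\alpha,\beta)$, the map $\diag(\alpha,\alpha,\beta)$ sends $K$ into $K'$. Thus we get a functor $\Psi\colon\mathcal{R}\to\Mod A$.

The subspace $K$ is the graph of a linear map from $(W\otimes H^{(2)})\oplus(W_{p+1}\otimes U^{(3)})$ to $W\otimes H^{(1)}$. Hence there is a natural isomorphism of vector spaces
\begin{equation}\label{E:normal}
(W\otimes V)/K\simeq(W\otimes H^{(1)})\oplus(W^{<p+1}\otimes U^{(3)}).
\end{equation}
So the vector space underlying $\Psi(\rho)$ is naturally isomorphic to
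\begin{equation}\label{E:size}
(H\oplus H\oplus U)^{p+2}.
\end{equation}
In particular, $\Psi$ is exact and preserves direct sums.

\begin{proposition}\label{P:ff}
The functor $\Psi$ is fully faithful.
\end{proposition}

\begin{proof}
It is clearly faithful. By \eqref{E:hom}, a morphism $\Psi(\rho)\to\Psi(\rho')$ is a linear map $f\colon V\to V'$ with $(1\otimes f)(K)\subseteq K'$. Let $f_{ij}$ be its component from the $j$-th summand of $V$ to the $i$-th summand of $V'$.

Apply $1\otimes f$ to \eqref{E:rel1} with $w=w_0$. We get
\[
w_0\otimes f(h^{(2)})\equiv w_p\otimes f(h^{(1)})+w_{2p+1}\otimes f((\lambda h)^{(1)})\pmod{K'}.
\]
We write both sides in the form \eqref{E:normal}. Note that $Tw_p=w_{2p}$ and $Zw_p=0$, and that $T$, $Z$ and $S$ all kill $w_{2p+1}$. The left side becomes
\[
w_0\otimes(f_{12}h)^{(1)}+w_p\otimes(f_{22}h)^{(1)}+w_{2p+1}\otimes(\lambda'f_{22}h)^{(1)}+w_0\otimes(f_{32}h)^{(3)},
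\]
and the right side becomes
\[
w_p\otimes(f_{11}h)^{(1)}+w_{2p}\otimes(f_{21}h)^{(1)}+w_{2p+1}\otimes(f_{11}\lambda h)^{(1)}+w_p\otimes(f_{31}h)^{(3)}.
\]
Comparing coefficients, we find that $f_{12},f_{21},f_{31},f_{32}$ vanish, that $f_{22}=f_{11}$, and that $\lambda'f_{11}=f_{11}\lambda$.

Next apply $1\otimes f$ to \eqref{E:rel2} with $w=w_{p+1}$. Since $Tw_{p+1}=w_{2p+1}$, $Zw_{p+1}=0$ and $Sw_{p+1}=w_{2p}$, we obtain
\[
w_{p+1}\otimes(f_{13}u)^{(1)}+w_{2p+1}\otimes(f_{23}u)^{(1)}+w_{2p}\otimes(\mu'f_{33}u)^{(1)}=w_{2p}\otimes(f_{11}\mu u)^{(1)}.
\]
Hence $f_{13}=0$, $f_{23}=0$ and $\mu'f_{33}=f_{11}\mu$. Therefore $f=\Psi(f_{11},f_{33})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
We use a standard embedding by subspaces; compare \cite{Br}. Fix distinct scalars $c_0,\dots,c_{m+2}$. To a module $M$ over $k\langle t_1,\dots,t_m\rangle$, attach the quadruple $\Theta(M)$ given by
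\begin{gather*}
H=M^{m+3},\qquad U=M^2,\qquad\lambda=\diag(c_0,\dots,c_{m+2}),\\
\mu(u,u')=(u,\ u',\ u+u',\ u+t_1u',\ \dots,\ u+t_mu').
\end{gather*}
Let $(\alpha,\beta)\colon\Theta(M)\to\Theta(M')$ be a morphism. As $\alpha$ commutes with $\lambda$, we have $\alpha=\diag(\alpha_0,\dots,\alpha_{m+2})$. The first two coordinates of the equation $\alpha\mu=\mu'\beta$ give $\beta=\diag(\alpha_0,\alpha_1)$. The third gives $\alpha_0=\alpha_1=\alpha_2$. The remaining ones give $\alpha_{i+2}=\alpha_0$ and $\alpha_0t_i=t_i\alpha_0$ for $1\leq i\leq m$. So $\Theta$ is fully faithful, and so is $\Psi\Theta$ by Proposition \ref{P:ff}.

By \eqref{E:size}, the vector space underlying $\Psi\Theta(M)$ is naturally isomorphic to $M^{(p+2)(2m+8)}$. Thus $\Psi\Theta$ is the tensor product with a bimodule which is free of finite rank over $k\langle t_1,\dots,t_m\rangle$. Hence $A$ is strictly wild. In particular it is brick-infinite, and by part (1) it is minimal brick-infinite.
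\end{proof}

\begin{remark}
The bricks $B_c=\Psi(k,0,c,0)$, for $c\in k$, have dimension $2p+4$. Together with $C=\Psi(0,k,0,0)$ they are pairwise Hom-orthogonal. The module $\Psi(k,k,c,1)$ is a non-split extension of $C$ by $B_c$, and it exists because $S$ is $R$-linear. All the $B_c$ are faithful, since $J$ does not annihilate them. So one cannot remove $C$, or these extensions, by passing to a quotient algebra without destroying the whole family.
\end{remark}

\section{The $g$-vector fan}

The bricks $B_c$ and $C$ have proportional dimension vectors, so the embedding $\Psi$ does not by itself exhibit a region missed by the $g$-vector fan. We find one directly. For integers $a\geq x\geq1$, put
\[
v=(p+1)a+x,\qquad\theta(a,x)=v\,[P_\omega]-a\,[P_0]\in K_0(\proj A).
\]

\begin{proposition}\label{P:params}
Every $X\in\Hom(\theta(a,x))$ satisfies $\dim E(X,X)\geq1+x(a-7x)$.
\end{proposition}

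\begin{proof}
We attach to a general presentation a representation of the wild quiver $\Delta$ of shape $\bullet\leftarrow\bullet\rightrightarrows\bullet$, and we show that a general representation of $\Delta$ arises in this way.

\smallskip
\emph{Step 1: from presentations to representations of $\Delta$.}
Put $N=k^a$, and write $\mathbf{W}=W\otimes N$ and $\mathbf{W}_j=W_j\otimes N$. We let $T$, $Z$ and $S$ act on the first tensor factor. As in Subsection \ref{SS:ope}, an element $d\in\Hom(\theta(a,x))$ is a list of $v$ elements of $\mathbf{W}$. Let $V$ be their span, and put
\begin{gather*}
U=V\cap\mathbf{W}_{p+1},\qquad Q=(V+\mathbf{W}_{2p+1})/V,\\
L=\{(y,u)\in V\oplus U\mid Ty+Su\in V+\mathbf{W}_{2p+1}\}.
\end{gather*}
Define a representation $\Phi(d)$ of $\Delta$ by the maps $\pi\colon L\to U$ and $\varphi_1,\varphi_2\colon L\to Q$, where
\[
\pi(y,u)=u,\qquad\varphi_1(y,u)=Ty+Su+V,\qquad\varphi_2(y,u)=Zy+V .
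\]
An invertible matrix over $R$ preserves each $\mathbf{W}_j$, and it commutes with $T$, $Z$ and $S$ by Lemma \ref{L:TZS}. So the isomorphism class of $\Phi(d)$ depends only on the orbit $\mathcal{O}_d$.

Let $\Omega\subseteq\Hom(\theta(a,x))$ be the open set defined by the following successive conditions of maximal rank:
\begin{itemize}
\item $\dim V=v$ and $V\cap\mathbf{W}_{2p+1}=0$;
\item $V\to\mathbf{W}/\mathbf{W}_{p+1}$ is onto;
\item the map $V\oplus U\to\mathbf{W}/(V+\mathbf{W}_{2p+1})$ given by $(y,u)\mapsto Ty+Su$ is onto.
\end{itemize}
The first two conditions give $\dim Q=a$ and $\dim U=x$. The last map then goes from a space of dimension $(p+1)a+2x$ to one of dimension $pa-x$. So it is onto if and only if $\dim L=a+3x$. Over $\Omega$, the spaces $U$, $L$ and $Q$ form vector bundles, and $\Phi(d)$ has dimension vector
\[
\mathbf{d}=(\dim U,\dim L,\dim Q)=(x,\ a+3x,\ a).
\]

\smallskip
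\emph{Step 2: a normal form for $\Delta$.}
Fix a decomposition $N=N'\oplus N''$ with $\dim N'=x$. Consider a representation of $\Delta$ of dimension vector $\mathbf{d}$ such that $(\varphi_2,\pi)\colon L\to Q\oplus U$ is onto and $\varphi_1$ has rank at least $x$ on its kernel. This kernel has dimension $2x$. As $a\geq x$, such representations form a non-empty open subset of $\rep(\Delta,\mathbf{d})$.

Choose an $x$-dimensional subspace $N_0$ of the kernel on which $\varphi_1$ is injective. Identify $Q$ with $N$ in such a way that $\varphi_1(N_0)=N'$, and identify $N_0$ with $N'$ through $\varphi_1$. Then $L=N_0\oplus\varphi_1^{-1}(N'')$. The restriction of $(\varphi_2,\pi)$ to $\varphi_1^{-1}(N'')$ is still onto, with an $x$-dimensional kernel $N_2$. Split this restriction, and identify both $U$ and $N_2$ with $N'$. The representation then takes the form
\begin{equation}\label{E:nf}
\begin{gathered}
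L=\{(n,u_0,u_1,u_2)\in N\oplus N'\oplus N'\oplus N'\},\\
\pi=u_1,\qquad\varphi_2=n,\qquad\varphi_1=u_0+\psi_0n+\psi_1u_1+\psi_2u_2,
\end{gathered}
\end{equation}
for some linear maps $\psi_0\colon N\to N''$ and $\psi_1,\psi_2\colon N'\to N''$.

\smallskip
\emph{Step 3: each representation \eqref{E:nf} is isomorphic to $\Phi(d)$ for some $d\in\Omega$.}
Extend $\psi_1$ and $\psi_2$ to $N$ by zero on $N''$, so that $\psi_2\psi_1=0$. Let $d$ be a basis of the space $V$ of all vectors
\[
y=\sum_{i=0}^{p}w_i\otimes n_i+w_{p+1}\otimes\eta,\qquad\eta=u_0+\psi_0n_0+\psi_2n_1-\psi_1n_p,
\]
where $n_i\in N$ and $u_0\in N'$. The first two conditions defining $\Omega$ hold. We have $U=w_{p+1}\otimes N'$, and we identify $Q$ with $N$ through $\mathbf{W}_{2p+1}$. For $u=w_{p+1}\otimes u_1\in U$,
\[
Ty+Su=w_p\otimes n_0+w_{p+1}\otimes n_1+\sum_{i=2}^{p-1}w_{p+i}\otimes n_i+w_{2p}\otimes(n_p+u_1)+w_{2p+1}\otimes\eta .
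\]
This lies in $V+\mathbf{W}_{2p+1}$ if and only if
\[
n_2=\dots=n_{p-1}=0,\qquad n_p=-u_1,\qquad n_1=u_2-\psi_1n_0\ \text{ for some }u_2\in N'.
\]
Thus $L$ has coordinates $(n_0,u_0,u_1,u_2)$. In particular $\dim L=a+3x$, so $d\in\Omega$. In these coordinates $\pi=u_1$ and $\varphi_2=n_0$, while
\[
\varphi_1=\eta=u_0+\psi_0n_0+\psi_2(u_2-\psi_1n_0)+\psi_1u_1=u_0+\psi_0n_0+\psi_1u_1+\psi_2u_2 .
\]
This is the representation \eqref{E:nf}.

\smallskip
\emph{Step 4: counting dimensions.}
Cover $\Omega$ by finitely many open sets over which the three bundles are trivial. On each such set $\Omega'$, a trivialization turns $\Phi$ into a morphism $\Omega'\to\rep(\Delta,\mathbf{d})$. By Steps 2 and 3, we can choose $\Omega'$ so that
\[
\GL(\mathbf{d})\times\Omega'\longrightarrow\rep(\Delta,\mathbf{d}),\qquad(g,d)\longmapsto g\cdot\Phi(d),
\]
is dominant. Choose a dense open subset $\Omega''$ of the source with two properties: the non-empty fibres of the restriction to $\Omega''$ have dimension
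\[
\delta=\dim\GL(\mathbf{d})+\dim\Hom(\theta(a,x))-\dim\rep(\Delta,\mathbf{d}),
\]
and $\mathcal{O}_d$ has maximal dimension for all $(g,d)\in\Omega''$.

Fix $(g,d)\in\Omega''$. The irreducible variety $\GL(\mathbf{d})\times(\mathcal{O}_d\cap\Omega')$ meets $\Omega''$ in a dense open subset. By Step 1, this subset is mapped into a single $\GL(\mathbf{d})$-orbit. That orbit has dimension at most $\dim\GL(\mathbf{d})-1$, because the scalars act trivially. Hence $\dim\mathcal{O}_d\leq\delta-1$, that is,
\begin{align*}
\codim\mathcal{O}_d&\geq1+\dim\rep(\Delta,\mathbf{d})-\dim\GL(\mathbf{d})\\
&=1+(a+3x)(2a+x)-x^2-(a+3x)^2-a^2\\
&=1+x(a-7x).
\end{align*}
As $\mathcal{O}_d$ has maximal dimension, the same bound holds for every orbit. The proposition now follows from \eqref{E:codim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(3)]
Let $\mathcal{C}$ be the open cone of the vectors $\theta(a,x)$ with $a,x\in\mathbb{R}$ and $0<7x<a$. Suppose that a cone of the $g$-vector fan meets $\mathcal{C}$. Then $\mathcal{C}$ contains a non-negative rational combination of the generators of that cone. After clearing denominators, we get a presilting complex whose $g$-vector $\theta(a,x)$ lies in $\mathcal{C}$. By Subsection \ref{SS:var}, we can take this complex in $\Hom(\theta(a,x))$, which contradicts Proposition \ref{P:params}. Hence the fan is disjoint from $\mathcal{C}$, and $A$ is not $g$-tame.

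Now let $\theta=\theta(8,1)$, and suppose that $E(X,Y)=0$ for some $X,Y\in\Hom(\theta)$. This is an open condition on the pair $(X,Y)$. So, for each $s\geq1$, there are $X^1,\dots,X^s\in\Hom(\theta)$ with $E(X^i,X^j)=0$ whenever $i\neq j$. Their direct sum $X$ lies in $\Hom(\theta(8s,s))$, and $\dim E(X,X)\leq s\dim\Hom(\theta)$. But Proposition \ref{P:params} gives $\dim E(X,X)\geq1+s^2$, which is a contradiction for large $s$. Hence $A$ is not $E$-tame.
\end{proof}

\section{Some applications and problems}

\subsection{Generic bricks}
We first return to Question \ref{Q}.

\begin{proof}[Proof of Corollary \ref{C:generic}]
(1) For $c\in k$, let $\rho_c\in\mathcal{R}$ be given by
\[
H=k(t)^2,\qquad U=k(t),\qquad\lambda=\diag(t,c),\qquad\mu(u)=(u,u).
\]
Let $(\alpha,\beta)\colon\rho_c\to\rho_{c'}$ be a morphism. For every scalar $e$, multiplication by $t-e$ is bijective on $k(t)$. It follows that $\alpha=\diag(\alpha_1,\alpha_2)$. Here $\alpha_1$ commutes with $t$, so it is multiplication by an element of $k(t)$, and $(c-c')\alpha_2=0$. The equation $\alpha\mu=\mu\beta$ gives $\alpha_1=\beta=\alpha_2$. Hence $\End(\rho_c)=k(t)$, and $\Hom(\rho_c,\rho_{c'})=0$ for $c\neq c'$. By Proposition \ref{P:ff}, the modules $G_c=\Psi(\rho_c)$ are pairwise Hom-orthogonal bricks with endomorphism algebra $k(t)$. By \eqref{E:size}, they have dimension $5(p+2)$ over $k(t)$.

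(2) Let $t_1,\dots,t_m$ generate $D$ as a division algebra, and let $k\langle t_1,\dots,t_m\rangle$ act on $M=D$ through right multiplication by these generators. A linear map which commutes with these operators commutes with all right multiplications. So $\End(M)=D$, acting from the left. Thus $\Psi\Theta(M)$ is a brick with endomorphism algebra $D$ and endolength $(p+2)(2m+8)$. It is infinite dimensional, because $D\neq k$ and $k$ is algebraically closed.
\end{proof}

In particular, the endomorphism algebra of a generic brick over a minimal brick-infinite algebra can be the function field of any variety of positive dimension. It can also be a free skew field. Over a tame algebra, by contrast, it is always $k(t)$ \cite{CB}.

\subsection{Moduli of minimal brick-infinite algebras}
We now decide when two of our algebras are isomorphic.

\begin{proposition}\label{P:iso}
Let $F$ and $F'$ be admissible spaces of functions on $\ZZ/p\ZZ$ and $\ZZ/p'\ZZ$, respectively. Then $A_F\simeq A_{F'}$ if and only if $p=p'$ and $F'=hF$ for some nowhere vanishing function $h$ on $\ZZ/p\ZZ$.
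\end{proposition}

\begin{proof}
Write $A_F=R[W]$ and $A_{F'}=R'[W']$. The two primitive idempotents of such an algebra are distinguished by the dimensions of their corner algebras. So, after composing an isomorphism with an inner automorphism, we may assume that it preserves the diagonal idempotents. It then restricts to a linear isomorphism $g\colon W\to W'$ with $gRg^{-1}=R'$. In particular $p=p'$, and we identify $W'$ with $W$. The map $g$ preserves the chain of submodules, so $gw_c\in g_cw_c+W_{c+1}$ for non-zero scalars $g_c$.

For $r\in\rad R$, define a function $\sigma_r$ on $\{0,\dots,2p\}$ by $rw_c\in\sigma_r(c)w_{c+1}+W_{c+2}$. The functions $\sigma_r$ are exactly the restrictions of the elements of $F$, and the same holds for $R'$ and $F'$. We have $\sigma_{grg^{-1}}=h\sigma_r$, where $h(c)=g_{c+1}/g_c$. Hence $F'=hF$ on $\{0,\dots,2p\}$. By (F1), $h$ is the restriction of an element of $F'$, so it is periodic.

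Conversely, suppose $F'=hF$. Put $gw_c=g_cw_c$, where $g_0=1$ and $g_{c+1}=h(c)g_c$. Conjugation by $g$ sends $f^{[\ell]}$ to $\tilde f^{[\ell]}$, where $\tilde f(c)=f(c)h(c)\cdots h(c+\ell-1)$. Therefore $gRg^{-1}=R'$, and $A_F\simeq A_{F'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:moduli}]
Since the points span $\mathbb{P}^r$, we have $m\geq2$. Put $p=m+1$ and $x_0=x_1$, and read the indices modulo $p$. Choose a linear form on $k^{r+1}$ which vanishes at none of the $x_c$. Let $\tilde x_c\in k^{r+1}$ be the representative of $x_c$ on which this form takes the value $1$. Let $F(\mathbf{x})$ be the space of functions $c\mapsto\xi(\tilde x_c)$, where $\xi$ runs through the linear forms on $k^{r+1}$. It has dimension $r+1$ and satisfies (F1) and (F2). It satisfies (F3) because $x_c\neq x_{c+1}$ for $1\leq c\leq m$. Put $A(\mathbf{x})=A_{F(\mathbf{x})}$. By Theorem \ref{T:main}, this algebra is strictly wild and minimal brick-infinite, and its dimension is given by \eqref{E:dim}.

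Under the isomorphism $F(\mathbf{x})^*\simeq k^{r+1}$, evaluation at $c$ corresponds to $\tilde x_c$. Hence $F(\mathbf{y})=hF(\mathbf{x})$ if and only if some linear isomorphism sends $\tilde y_c$ to $h(c)\tilde x_c$ for all $c$. A nowhere vanishing $h$ with this property exists if and only if $\mathbf{x}$ and $\mathbf{y}$ are projectively equivalent. Now apply Proposition \ref{P:iso}.

For $r=1$ and $m=4$, the algebras have dimension $56$ by \eqref{E:dim}. They are distinguished by the cross-ratio of the four points.
\end{proof}

For $m\geq r+2$, the algebras $A(\mathbf{x})$ thus depend on $r(m-r-2)$ parameters.

\subsection{Problems and remarks}
In \cite[Corollary F]{MP4}, the second brick-Brauer--Thrall conjecture is reduced to algebras with three properties: they are minimal brick-infinite, they are $g$-tame, and almost all of their bricks are faithful. By Lemma \ref{L:socle}, a module over $A_F$ is faithful unless $J$ annihilates it. So all but at most $2p+6$ finite dimensional bricks of $A_F$ are faithful. Theorem \ref{T:main} therefore shows that $g$-tameness does not follow from the other two properties.

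Question \ref{Q} is also asked in \cite{MP2} for tame algebras alone, and our examples say nothing about that case. They also make essential use of the loops in the quiver of $A_F$, which suggests the following problem.

\begin{question}
Is there a strictly wild minimal brick-infinite algebra whose quiver has no oriented cycles?
\end{question}

\end{document}
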